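\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lge}{|\log\eps|}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Per}{Per}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Stable multi-quantum vortices in $p$-wave superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Ginzburg--Landau system for a chiral $p$-wave superconductor, with anisotropy parameter $\nu\in(-1,1)$. For every degree $n$ with $|n|\ge2$, and for $|\nu|$ close enough to $1$, we construct an entire vortex of degree $n$ which is stable under all compactly supported perturbations and is protected by an arbitrarily high energy barrier. As $|\nu|\to1$ its core becomes a polygon of reversed chirality, of size $(1-|\nu|)^{-1}$, with a half-quantum vortex at each of its $2|n|$ corners. In the same regime, the minimizers in a bounded domain contain only half-quantum vortices. We also prove that entire energy minimizing vortices of degrees $1$ and $-1$ exist for every $\nu\in(-1,1)$.
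\end{abstract}

\section{Introduction}

In the classical Ginzburg--Landau model without magnetic field, a stable vortex carries one quantum of circulation. Liu and Zhao \cite{LZ} recently proved this in full generality: the only nonconstant stable solutions of $-\Delta u=u(1-|u|^2)$ in $\RR^2$ with $|u|\to1$ are the standard vortices of degree $\pm1$. Chiral $p$-wave superconductors are expected to behave differently. They have two ground states of opposite chirality, and the walls between them can trap fractional vortices \cite{SA}. In numerical computations that include the magnetic field, Garaud and Babaev \cite{GB12,GB15} found closed walls carrying $2n$ half-quantum vortices. These form stable objects with $n$ quanta, which they call skyrmions. Doubly quantized vortices were also predicted in \cite{SE}. Our aim is to prove that stable objects of this kind exist.

We use the model of \cite{HA} in the form studied by Alama, Bronsard and Lamy \cite{ABL}, where the magnetic field is neglected. For $\eta=(\eta_-,\eta_+):U\subset\RR^2\to\CC^2$ the energy is
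\[
E(\eta;U)=\int_U\big(e_{kin}(\eta)+\kappa^2e_{pot}(\eta)\big),
\]
where, with $\Pi_\pm=\partial_x\pm i\partial_y$,
\begin{align*}
e_{kin}&=|\nabla\eta_+|^2+|\nabla\eta_-|^2+(\Pi_-\eta_+)\cdot(\Pi_+\eta_-)+\nu(\Pi_+\eta_+)\cdot(\Pi_-\eta_-),\\
e_{pot}&=\tfrac12(|\eta_+|^2+|\eta_-|^2-1)^2+|\eta_+|^2|\eta_-|^2+\nu(\eta_+^2)\cdot(\eta_-^2).
\end{align*}
Here $\nu\in(-1,1)$ measures the anisotropy of the crystal, and $v\cdot w+i\,v\wedge w=\bar vw$ for $v,w\in\CC$. We have normalized $e_{pot}$ so that its minimum is zero. The Euler--Lagrange equations are
\begin{equation}\label{syst}
\Delta\eta_\pm+\tfrac12[\Pi_\pm^2+\nu\Pi_\mp^2]\eta_\mp=\kappa^2\big[(|\eta_\pm|^2+2|\eta_\mp|^2-1)\eta_\pm+\nu\bar\eta_\pm\eta_\mp^2\big].
\end{equation}
By a \emph{vortex of degree $n$} we mean a smooth solution in $\RR^2$ such that $\int e_{pot}<\infty$, $|\eta_-|\to1$ and $\eta_+\to0$ at infinity, and $\eta_-$ has degree $n$ on large circles.

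In \cite{ABL} an equivariant vortex of degree $-1$ is constructed for $\nu=0$, and it is shown that the equivariant ansatz is not available when $\nu\ne0$. This leaves open whether vortices exist for $\nu\ne0$, and which degrees can be stable.

We use a nonlinear notion of stability. A solution $\eta$ \emph{has barrier $\Lambda>0$} if, for every $r$ and every continuous path $(w_t)_{0\le t\le1}$ in $H^1_0(B_r;\CC^2)$ with $w_0=0$,
\[
E(\eta+w_1;B_r)<E(\eta;B_r)\quad\Longrightarrow\quad\max_tE(\eta+w_t;B_r)\ge E(\eta;B_r)+\Lambda .
\]
Such a solution is an $H^1$-local minimizer in every disk, and its second variation is nonnegative. No symmetry is imposed on the perturbations.

To describe the cores, call a finite set $a=\{a_j\}\subset\RR^2\simeq\CC$ \emph{balanced} if every horizontal line and every vertical line contains an even number of its points. Let $N_a(z)$ be the number of points of $a$ lying strictly below and to the left of $z$, and put
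\[
P_a=\{z:\ N_a(z)\text{ is odd}\},\qquad \Phi_a(z)=\prod_j\frac{z-a_j}{|z-a_j|}.
\]
If $a$ is balanced, $P_a$ is a finite union of rectangles and its corners are the points $a_j$. We call $a$ a \emph{staircase} if it is the set of the $2d$ corners of a polygon
\[
P_a=\bigcup_{k=2}^d(x_1,x_k)\times(y_1,y_{d+2-k}),\qquad x_1<\dots<x_d,\quad y_1<\dots<y_d .
\]
(Sets are identified up to null sets.) For $d=2$ this is a rectangle, and for $d=3$ an L-shaped hexagon. Our main result is:

\begin{thm}\label{thm1}
Let $\kappa=1$, $|n|\ge2$ and $\Lambda>0$. There exists $\nu_0<1$ such that, for $\nu_0<|\nu|<1$, the system \eqref{syst} has a vortex $\eta^\nu$ of degree $n$ with barrier $\Lambda$.

Moreover, every sequence $\nu\to1$ has a subsequence along which the rescaled maps $\eta(z)=\eta^\nu(4z/(1-\nu))$ satisfy
\begin{equation}\label{limit}
|\eta_+|^2\to\mathbf 1_{P_a},\qquad|\eta_-|^2\to1-\mathbf 1_{P_a},\qquad\eta_-^2+\eta_+^2\to c\,\Phi_a^{\sign n}
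\end{equation}
in $L^1_{loc}(\RR^2)$, for some staircase $a$ with $2|n|$ points and some constant $c$ with $|c|=1$.
\end{thm}

Thus the core is filled by the opposite chirality. The \emph{square} of the order parameter winds once around each corner, so each corner is a half-quantum vortex. For $\nu\to-1$ the picture is rotated by $45^\circ$.

The same structure appears in the ground states of a bounded sample.

\begin{thm}\label{thm2}
Let $\Omega$ be smooth, bounded and simply connected, and let $g:\partial\Omega\to\mathbb S^1$ be smooth, of degree $n$ with $|n|\ge2$. For $\kappa=4/(1-\nu)$, let $\eta$ minimize $E(\cdot\,;\Omega)$ subject to $\eta_-=g$, $\eta_+=0$ on $\partial\Omega$. Then, as $\nu\to1$,
\[
E(\eta;\Omega)=\frac\pi2|n|\log\kappa+O(1).
\]
Along a subsequence, \eqref{limit} holds in $L^1(\Omega)$ for some balanced set $a\subset\overline\Omega$ of $2|n|$ distinct points, with $c$ replaced by $e^{i\varphi}$ for some $\varphi\in H^1(\Omega;\RR)$.
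\end{thm}

This is one quarter of the classical value $2\pi|n|\log\kappa$. For a single quantum we need no restriction on the anisotropy.

\begin{thm}\label{thm3}
Let $\kappa=1$, $\nu\in(-1,1)$ and $n=\pm1$. Then \eqref{syst} has a vortex $\eta$ of degree $n$ such that $E(\eta;B_r)\le E(\eta+w;B_r)$ for all $r$ and all $w\in H^1_0(B_r;\CC^2)$.
\end{thm}

In particular, every nonzero degree is carried by a stable vortex when $|\nu|$ is close enough to $1$. The threshold $\nu_0$ depends on $n$ and $\Lambda$, and is not explicit. We do not determine the side lengths of the staircase; a formal computation suggests that for $|n|=2$ the core is a square of side $3\pi/(2(1-|\nu|))$. Stability of higher degrees for small $|\nu|$, and the model with magnetic field, remain open.

The mechanism behind Theorem~\ref{thm1} is as follows. As $\nu\to1$, one Cartesian component of the order parameter can change sign cheaply across horizontal lines, and the other across vertical lines. A half-quantum vortex forces both to change sign, so it sits where a horizontal wall meets a vertical one. The walls therefore close up, and their tension balances the repulsion of the corners. A staircase cannot break into smaller polygons unless two corners collide, and collisions are very expensive. This is why an energy estimate with a bounded error suffices.

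The closest mathematical results concern fractional vortices joined by line defects in bounded domains, due to Goldman, Merlet and Millot \cite{GMM} and to Badal, Cicalese, De Luca and Ponsiglione \cite{BCDP}. From them we take the idea of applying Ginzburg--Landau theory to the square of the order parameter. There, half-vortices are joined in pairs; here each one lies on two walls, which binds clusters of any size. For a one-component anisotropic system, entire solutions of negative degree that minimize within a symmetry class were found by Kowalczyk, Lamy and Smyrnelis \cite{KLS}. Minimizing in a well of a limiting energy goes back to Kohn and Sternberg \cite{KS} and, for vortices, to Lin \cite{Lin}. We also use the Modica--Mortola estimate \cite{Mo} and an energy splitting in the spirit of \cite{SS}.

Two difficulties are specific to our problem. The ellipticity degenerates, so that each component is controlled in one direction only. Also, the energy in $\RR^2$ is infinite, and can be lowered by sending vortices far away. Both are handled in section~\ref{s_energy}. Theorem~\ref{thm2} is proved in section~\ref{s_bounded}, and Theorems~\ref{thm1} and~\ref{thm3} in section~\ref{s_entire}. The compactness result behind Theorems~\ref{thm1} and~\ref{thm2} is proved in section~\ref{s_asympt}.

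\section{Energy and vorticity}\label{s_energy}

\subsection{Cartesian components}

The map $\eta\mapsto(\eta_-(e^{-i\pi/4}z),\,i\eta_+(e^{-i\pi/4}z))$ exchanges the energies with parameters $\nu$ and $-\nu$, so we assume $\nu\ge0$. Set
\[
\psi_1=\eta_-+\eta_+,\qquad\psi_2=i(\eta_--\eta_+),\qquad\gamma=\frac{1-\nu}4\in\Big(0,\frac14\Big],\qquad\eps=\frac1{\kappa\sqrt\gamma}.
\]
Write $\partial_1=\partial_x$, $\partial_2=\partial_y$, $p_{kl}=\partial_k\psi_l$ and $s_k=|\psi_k|^2-1$. Substitution gives
\begin{align*}
e_{kin}&=q(p)+2\gamma(p_{21}\cdot p_{12}-p_{11}\cdot p_{22}),\\
q(p)&:=(1-\gamma)(|p_{11}|^2+|p_{22}|^2)+4\gamma\,p_{11}\cdot p_{22}+\gamma(|p_{12}|^2+|p_{21}|^2),\\
\kappa^2e_{pot}&=V(\psi):=\frac1{\eps^2}\Big[(\psi_1\cdot\psi_2)^2+\frac{(s_1+s_2)^2+(1-2\gamma)(s_1-s_2)^2}{8\gamma}\Big].
\end{align*}
The difference $e_{kin}-q$ is a null Lagrangian, so we may use $q$ in place of $e_{kin}$ whenever boundary values are fixed.

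The potential vanishes on $\NN=\NN_+\cup\NN_-$, where $\NN_\pm=\{e^{i\alpha}(1,\pm i)\}$. The circle $\NN_+$ corresponds to $|\eta_-|=1$, $\eta_+=0$. With $\varrho=\dist(\psi,\NN)$ and a universal $c_0>0$,
\begin{equation}\label{coerc}
q(p)\ge(1-4\gamma)(|p_{11}|^2+|p_{22}|^2)+\gamma|p|^2,\qquad V\ge2c_0\eps^{-2}\varrho^2 .
\end{equation}
Also $q(i\xi\otimes\psi)=|\xi|^2$ for $\psi\in\NN$ and $\xi\in\RR^2$.

The parameter $\kappa$ can be changed by a dilation. We shall let $\eps\to0$ in one of two regimes:
\[
\text{(I)}\quad\gamma=\eps^2,\text{ that is }\kappa=4/(1-\nu);\qquad\qquad\text{(II)}\quad\gamma\text{ fixed}.
\]
Limits are taken along sequences, and subsequences are not relabeled.

The conjugation $\psi\mapsto\bar\psi$ preserves the energy, reverses the degree and exchanges $\NN_\pm$. We may therefore work with the positive degree $d=|n|$ and the chirality $\tau_0=\sign n$ at infinity. Let $X$ be the set of $\psi\in H^1_{loc}(\RR^2;\CC^2)$ which, outside a bounded set, equal $\big(\frac{z-z_0}{|z-z_0|}\big)^d(1,i\tau_0)$ for some $z_0$. Let $X_R$ be the subset for which this holds outside $B_R$ with $z_0=0$. On $X$ we define the translation invariant energy
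\[
\EE(\psi)=\lim_{r\to\infty}\Big[\int_{B_r}\big(q(\nabla\psi)+V(\psi)\big)-2\pi d^2\log r\Big].
\]
On $X_R$ it differs from $E(\cdot\,;B_R)$ by a constant.

Our current and vorticity involve only the two derivatives that remain controlled as $\gamma\to0$:
\[
j(\psi)=(\psi_1\wedge\partial_1\psi_1,\ \psi_2\wedge\partial_2\psi_2),\qquad\mu(\psi)=\curl j(\psi).
\]
For $\psi\in X$, the distribution $\mu(\psi)$ has compact support and total mass $2\pi d$. Call a smooth real function $f$ \emph{admissible at $b\in\RR^2$} if
\[
|\nabla f(z)|\le(1+|z-b|)^{-1},\qquad|\nabla^2f(z)|\le(1+|z-b|)^{-2}.
\]
For a compactly supported distribution $T$ of total mass zero, let $\|T\|_b$ be the supremum of $\langle T,f\rangle$ over such $f$. Since $f$ may grow logarithmically, this norm detects distant vortices. The norms for different $b$ are equivalent. For a finite set $a$ we write $\mu_a=\pi\sum_j\delta_{a_j}$.

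\subsection{Splitting the energy}

Fix a smooth radial function $\ell$ which is constant on $B_{1/2}$ and equals $\log|z|$ outside $B_1$, and put $\ell_\rho(z)=\log\rho+\ell(z/\rho)$. A \emph{reference function} is one of the form
\[
h=\frac12\sum_{j=1}^{2d}\ell_\rho(\cdot-a_j),
\]
where the points need not be distinct. An example is $h=d\ell_\rho$. Every such $h$ is a multiple of an admissible function. With $A=\nabla^\perp h=(-\partial_2h,\partial_1h)$ and $D=\nabla-iA$, define
\begin{align*}
G_h(\psi)&=\int_{\RR^2}\big(q(D\psi)+V(\psi)\big),\qquad
S_h(\psi)=\int_{\RR^2}\big(\gamma|D\psi|^2+c_0\eps^{-2}\varrho^2\big),\\
F_h(\psi;U)&=\int_U\big(|D_1\psi_1|^2+|D_2\psi_2|^2+c_0\eps^{-2}\varrho^2\big).
\end{align*}
These are finite on $X$. We write $F$ for the last functional with $A=0$. By \eqref{coerc}, for $\eps\le1$,
\begin{equation}\label{GFS}
G_h\ge(1-4\gamma)F_h(\cdot\,;\RR^2)+S_h,\qquad F(\psi;U)\le C_hF_h(\psi;U)+C\int_U|A|^2 .
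\end{equation}

\begin{lem}\label{lem_split}
For $\psi\in X$ and $\eps\le1$,
\[
\Big|\EE(\psi)-G_h(\psi)+2\langle\mu(\psi),h\rangle-\int h\Delta h\Big|\le C_h\,\eps\,(1+G_h(\psi)),
\]
where $C_h$ depends only on $h$.
\end{lem}

\begin{proof}
Write $q=q_0+\gamma q_1$ with $q_0=|p_{11}|^2+|p_{22}|^2$, and use the same letters for the associated bilinear forms. Expanding, we find
\begin{equation}\label{expand}
\begin{split}
q(\nabla\psi)={}&q(D\psi)+2A\cdot j(\psi)-|A|^2\\
&-\sum_kA_k^2s_k+\gamma q_1(iA\otimes\psi)+2\gamma q_1(iA\otimes\psi,D\psi).
\end{split}
\end{equation}
Integration by parts shows that, as $r\to\infty$,
\[
\int_{B_r}\big(2A\cdot j-|A|^2\big)=2\pi d^2\log r-2\langle\mu(\psi),h\rangle+\int h\Delta h+o(1).
\]
It remains to bound the second line of \eqref{expand}. Note that $A\in L^4\cap L^\infty$ and $\nabla A\in L^2$. Since $q_1(i\xi\otimes\psi)=0$ for $\psi\in\NN$, the first two terms are at most $C|A|^2(\varrho+\varrho^2)$. Their integral is at most $C_h(\|\varrho\|_2+\|\varrho\|_2^2)$.

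The last term is $2\gamma$ times a sum of terms $A_k\,\omega(\psi)[D_l\psi]$, where
\[
\omega(\psi)[v]=q_1(ie_k\otimes\psi,\,e_l\otimes v).
\]
By polarization, $\omega(\psi)[i\psi]=0$ on $\NN$. Let $\Pi$ be the nearest point projection onto $\NN$, and let $\chi$ be a gauge invariant cutoff, equal to $1$ near $\NN$ and supported where $\Pi$ is smooth. Put
\[
\Theta(\psi)=\chi(\psi)\,\omega(\Pi\psi)[\psi-\Pi\psi].
\]
This function is smooth, compactly supported and gauge invariant. At points of $\NN$ we have $\Theta=0$ and $d\Theta=\omega$. Hence $|\Theta|+|\omega-d\Theta|\le C\varrho$ everywhere, and $d\Theta(\psi)[D_l\psi]=\partial_l\,\Theta(\psi)$. As $\Theta(\psi)$ has compact support,
\[
\Big|\int A_k\,\omega(\psi)[D_l\psi]\Big|\le C\|\nabla A\|_2\|\varrho\|_2+C\|A\|_\infty\|\varrho\|_2\|D\psi\|_2 .
\]
We conclude using $\|\varrho\|_2^2\le C\eps^2G_h$ and $\gamma\|D\psi\|_2^2\le G_h$.
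\end{proof}

To measure chirality, fix a smooth, compactly supported, gauge invariant function $H:\CC^2\to[-1,1]$ equal to $\pm1$ near $\NN_\pm$. Then $|\nabla H(\psi)|\le C\varrho|D\psi|$. For $\psi\in X$ the function $H(\psi)-\tau_0$ has compact support, so the Sobolev inequality gives
\begin{equation}\label{wall}
\|H(\psi)-\tau_0\|_2+\int|\nabla H(\psi)|\le C\eps\gamma^{-1/2}S_h(\psi),
\end{equation}
with a universal constant $C$.

\subsection{Reduction to the classical functional}

For $u\in H^1(U;\CC)$, where $U$ is a disk or an annulus, let
\[
\GG_\eps(u;U)=\int_U\Big(\frac12|\nabla u|^2+\frac1{4\eps^2}(1-|u|^2)^2\Big),\qquad Ju=\frac12\curl(u\wedge\nabla u).
\]
We use four known facts. For (G1) and (G4) see Jerrard and Soner \cite{JS}; for (G1)--(G3) see Alicandro and Ponsiglione \cite{AP}.
\begin{enumerate}
\item[(G1)] If $\GG_\eps(u^\eps;U)=O(\lge)$, then along a subsequence $Ju^\eps$ converges, in the norm dual to $C^{0,1}_c(U)$, to a finite sum $\pi\sum d_i\delta_{b_i}$ with distinct $b_i\in U$ and nonzero integers $d_i$. Moreover $\pi\sum|d_i|\le\liminf\GG_\eps(u^\eps;U)/\lge$.
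\item[(G2)] If in addition $\GG_\eps(u^\eps;U)\le\pi\sum|d_i|\,\lge+C$, then $|d_i|=1$ for all $i$.
\item[(G3)] If $U=B_{1/2}$ and the limit is $\pi\delta_0$, then $\liminf\,(\GG_\eps(u^\eps;U)-\pi\lge)$ is bounded below by a universal constant.
\item[(G4)] There is $\alpha\in(0,1)$ such that, if $\eps<1$ and $\GG_\eps(u;U)\le\lge$, then $|\int fJu|\le C_U\eps^\alpha\|f\|_{C^{0,1}}$ for all $f\in C^{0,1}_c(U)$.
\end{enumerate}

We also note the identity $u\wedge\partial_ku-v\wedge\partial_kv=(u-v)\wedge\partial_k(u+v)-\partial_k(u\wedge v)$. For $|u|\le1$, $U$ bounded and $f\in C^1_c(U)$, it gives
\begin{equation}\label{wedge}
\Big|\int f\,(u\wedge\partial_ku-v\wedge\partial_kv)\Big|\le C\|f\|_{C^1}\|u-v\|_2\big(1+\|\partial_ku\|_2+\|\partial_kv\|_2\big).
\end{equation}

On $\NN$ we have $\psi_1^2=-\psi_2^2$. The next lemma merges the two squares, each controlled in one direction, into a single map controlled in both. Let $T(w)=w^2/\max(1,|w|)^2$.

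\begin{lem}\label{lem_square}
Let $U'\Subset U$ be bounded open sets, $\psi\in H^1(U;\CC^2)$, $\eps\le1$ and $F=F(\psi;U)$. There is $u\in H^1(U';\CC)$ with $|u|\le1$ such that
\begin{enumerate}
\item[(a)] $\GG_{c_1\eps}(u;U')\le2F+C$;
\item[(b)] $\|u-T(\psi_1)\|_{L^2(U')}+\|u+T(\psi_2)\|_{L^2(U')}\le C\eps F^{1/2}$;
\item[(c)] $|\int Y\cdot(u\wedge\nabla u-2j(\psi))|\le C\eps(1+F)\|Y\|_{C^1}$ for all $Y\in C^1_c(U';\RR^2)$.
\end{enumerate}
Here $c_1$ is universal, and $C$ depends only on $U$ and $U'$.
\end{lem}

\begin{proof}
Let $u_1=T(\psi_1)$ and $u_2=-T(\psi_2)$. The map $T$ is $2$-Lipschitz, so
\[
|\partial_ku_k|\le2|\partial_k\psi_k|,\qquad|u_1-u_2|+(1-|u_1|)\le C\varrho .
\]
Take $\zeta\in C_c^\infty(U;[0,1])$ equal to $1$ on $U'$, and set $v_k=\zeta u_k$. Define $v$ by its Fourier transform,
\[
\hat v(\xi)=\frac{\xi_1^2\,\hat v_1(\xi)+\xi_2^2\,\hat v_2(\xi)}{|\xi|^2}.
\]
This is a convex combination. Therefore $\|v-v_k\|_2\le\|v_1-v_2\|_2\le C\|\varrho\|_{L^2(U)}$, and
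\[
\int|\nabla v|^2\le\sum_k\int|\partial_kv_k|^2=\sum_k\int\big(\zeta^2|\partial_ku_k|^2-\zeta\,\partial_k^2\zeta\,|u_k|^2\big)\le4\sum_k\int_U|\partial_k\psi_k|^2+C.
\]
Both bounds persist for $u=v/\max(1,|v|)$. This proves (b). It also gives $\|1-|u|^2\|_{L^2(U')}\le C\|\varrho\|_{L^2(U)}$ with a universal constant, hence (a) for $c_1$ large.

Finally, $u_k\wedge\partial_ku_k=2\min(|\psi_k|,|\psi_k|^{-1})^2j_k$. So $|u_k\wedge\partial_ku_k-2j_k|\le C\varrho|\partial_k\psi_k|$, and (c) follows from \eqref{wedge} applied to $u$ and $u_k$.
\end{proof}

\begin{lem}\label{lem_local}
Let $U$ be a disk and $F(\psi^\eps;U)=O(\lge)$. Along a subsequence, $\mu(\psi^\eps)$ converges to a finite sum $\mu=\pi\sum d_i\delta_{b_i}$ with nonzero integers $d_i$. The convergence is uniform on $C^2$-bounded sets of test functions supported in a fixed compact subset of $U$. Moreover:
\begin{enumerate}
\item[(a)] $|\mu|(U)\le2\liminf F(\psi^\eps;U)/\lge$;
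\item[(b)] if $F(\psi^\eps;U)\le\frac12|\mu|(U)\lge+C$, then all $|d_i|=1$;
\item[(c)] if $U=B_r(b)$ and $\mu=\pi\delta_b$, then $\liminf\,(F(\psi^\eps;U)-\frac\pi2\log\frac r\eps)\ge-C_0$, with $C_0$ universal.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u^\eps$ be given by Lemma~\ref{lem_square} on a smaller disk $U'$. Taking $Y=\nabla^\perp f$ in part (c) of that lemma, we see that $Ju^\eps-\mu(\psi^\eps)\to0$ uniformly on $C^2$-bounded sets of $f$. Now apply (G1) and (G2), and let $U'$ increase to $U$. For (c), rescale $U$ to $B_1$, which replaces $\eps$ by $\eps/r$, and apply (G3).
\end{proof}

The last lemma of this section rules out vorticity at large distances. It is uniform in the size of the support of $\mu(\psi^\eps)$.

\begin{lem}\label{lem_far}
Let $\psi^\eps\in X$ and $\mu(\psi^\eps)\to\mu$ in $\mathcal D'(\RR^2)$. Assume that, for some $h$ and $L$,
\[
F_h(\psi^\eps;\RR^2)=O(\lge),\qquad F_h(\psi^\eps;\RR^2\setminus B_L)=o(\lge).
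\]
Then $\mu$ is supported in $\overline B_L$, has total mass $2\pi d$, and $\|\mu(\psi^\eps)-\mu\|_0\to0$.
\end{lem}

\begin{proof}
The claim on the support follows from \eqref{GFS} and Lemma~\ref{lem_local}(a). Choose annuli $U'\Subset U\Subset\RR^2\setminus\overline B_L$ centered at $0$, and a partition of unity
\[
1=\zeta_0(z)+\sum_{m\ge1}\zeta(2^{-m}z),\qquad\zeta_0\in C_c^\infty(\RR^2),\quad\zeta\in C_c^\infty(U').
\]
Let $f$ be admissible at $0$, with $|f(0)|\le1$. By Lemma~\ref{lem_local}, $\langle\mu(\psi^\eps),\zeta_0f\rangle\to\langle\mu,f\rangle$ uniformly in $f$.

Since $|A|\le C/|z|$, \eqref{GFS} gives $F(\psi^\eps;2^mU)=o(\lge)$ uniformly in $m$. Rescale $2^mU$ to $U$. The parameter becomes $2^{-m}\eps$, and the test function $\zeta f(2^m\cdot)$ has $C^2$ norm at most $Cm$. Lemma~\ref{lem_square} and (G4) then give, for small $\eps$,
\[
|\langle\mu(\psi^\eps),\zeta(2^{-m}\cdot)f\rangle|\le Cm\big[(2^{-m}\eps)^\alpha+2^{-m}\eps\lge\big].
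\]
The sum over $m$ tends to zero. Thus $\langle\mu(\psi^\eps)-\mu,f\rangle\to0$ uniformly in $f$, and $f=1$ gives the total mass.
\end{proof}

\section{Minimizers in bounded domains}\label{s_bounded}

In this section we are in regime (I), with $d\ge2$. We start with the upper bound. Let $\Omega$ be smooth, bounded and simply connected. Let $g:\RR^2\setminus\Omega\to\mathbb S^1$ be smooth and equal to $(z/|z|)^d$ for large $|z|$.

\begin{lem}\label{lem_test}
Let $a$ be a staircase with $2d$ points and $\overline{P_a}\subset\Omega$. There are $\psi^\eps\in X$, equal to $g\,(1,i\tau_0)$ outside $\Omega$, such that
\[
\EE(\psi^\eps)\le\pi d\lge+C,\qquad\|\mu(\psi^\eps)-\mu_a\|_0\to0 .
\]
\end{lem}

\begin{proof}
Both $g^2$ and $\Phi_a$ have degree $2d$ outside $\Omega$. So there is a smooth real $\varphi$ on $\RR^2$ such that $u=e^{2i\varphi}\Phi_a$ equals $g^2$ outside $\Omega$.

The horizontal sides of $P_a$ are $d$ disjoint segments, each joining two points of $a$. On their complement $u$ has a smooth square root $\psi_1^*$, equal to $g$ outside $\Omega$, which changes sign across each segment. Let $\psi_2^*$ be $i\tau_0$ times the corresponding root for the vertical sides. Then $\psi^*\in\NN$ almost everywhere.

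We modify $\psi_1^*$ near each horizontal side, which we write as $[-l,l]\times\{0\}$ after a translation.
\begin{enumerate}
\item[(i)] For $|x|<l$, multiply it by $e^{i\beta}$, where $\beta=-\frac\pi2\sign(xy)\,(1-|y|/\eps^2)_+$. This removes the jump across the side. The product is continuous except on the three segments $\{x=0\text{ or }\pm l,\ |y|\le\eps^2\}$.
\item[(ii)] Let $b$ be an endpoint. On a counterclockwise circuit around $b$, from one face of the side to the other, the phase of $\psi_1^*$ increases by $\pi$ and $\beta$ decreases by $\pi$. So on $\{\eps/2\le|z-b|\le\eps\}$ the product equals $e^{i\vartheta}$, with $\vartheta$ continuous and bounded independently of $\eps$. In $B_\eps(b)$ replace it by $e^{i\chi\vartheta}$, where $\chi$ is a radial cutoff with $\chi=0$ on $B_{\eps/2}(b)$, $\chi=1$ on $\partial B_\eps(b)$ and $|\nabla\chi|\le C/\eps$.
\item[(iii)] Multiply the result by $\min(1,\eps^{-2}\dist(\cdot,I))$, where $I=\{x=0,\ |y|\le\eps^2\}$.
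\end{enumerate}
We modify $\psi_2^*$ in the same way near each vertical side, after rotating the coordinates by $90^\circ$. The resulting map $\psi^\eps$ is Lipschitz.

The regions affected by (iii) have area $O(\eps^4)$. There $|\nabla\psi^\eps|\le C\eps^{-2}$ and $V\le C\eps^{-4}$, so they contribute $O(1)$ to the energy. The rest of the modified region has area $O(\eps^2)$, and on it
\[
|\psi_k^\eps|=1,\qquad|\partial_k\psi_k^\eps|\le C\eps^{-1},\qquad|\nabla\psi^\eps|\le C\eps^{-2}.
\]
Since $\gamma=\eps^2$, the energy density there is $O(\eps^{-2})$, and the contribution is again $O(1)$. Elsewhere the density is $\frac14|\nabla u|^2$. Its integral over $\Omega\setminus\bigcup B_\eps(a_j)$ is $2d\cdot\frac\pi2\lge+O(1)$.

The same bounds show that $j(\psi^\eps)-\frac12u\wedge\nabla u\to0$ in $L^1(\RR^2)$. As $\frac12\curl(u\wedge\nabla u)=\mu_a$, the second claim follows.
\end{proof}

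The matching lower bound is the following result, whose proof we postpone to section~\ref{s_asympt}. For a balanced set $a$ put
\[
\mathcal W(a)=c_2\Per(P_a)-\pi\sum_{i<j}\log|a_i-a_j| ,
\]
where $c_2>0$ is a small universal constant, fixed in that section.

\begin{prop}\label{prop_main}
In regime (I), let $\psi^\eps\in X$ satisfy, for some $\rho>0$,
\[
\EE(\psi^\eps)\le\pi d\lge+C,\qquad\langle\mu(\psi^\eps),\ell_\rho\rangle\le C .
\]
Then $G_{d\ell_\rho}(\psi^\eps)=O(\lge)$. Along a subsequence, $\mu(\psi^\eps)$ converges in $\mathcal D'(\RR^2)$ to a finite sum $\mu$ of point masses with weights in $\pi\mathbb Z$, and $|\mu|(\RR^2)\le2\pi d$.

If $\mu(\RR^2)=2\pi d$, then $\mu=\mu_a$ for a balanced set $a$ of $2d$ distinct points. In that case there is $\varphi\in H^1_{loc}(\RR^2;\RR)$ such that, along a subsequence:
\begin{enumerate}
\item[(a)] $\|\mu(\psi^\eps)-\mu_a\|_0\to0$;
\item[(b)] $H(\psi^\eps)\to\tau_0(1-2\cdot\mathbf 1_{P_a})$, and both $(\psi_1^\eps)^2$ and $-(\psi_2^\eps)^2$ tend to $e^{2i\varphi}\Phi_a$, in $L^1_{loc}(\RR^2)$;
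\item[(c)] $j(\psi^\eps)\to\frac12\Phi_a\wedge\nabla\Phi_a+\nabla\varphi$ in $\mathcal D'(\RR^2\setminus a)$;
\item[(d)] $\displaystyle\liminf\,\big(\EE(\psi^\eps)-\pi d\lge\big)\ge\mathcal W(a)+\int_{\RR^2}|\nabla\varphi|^2-C_d$.
\end{enumerate}
The constant $C_d$ depends only on $d$.
\end{prop}

Since $\|\varrho\|_2\to0$ and $\eta_-^2+\eta_+^2=\frac12(\psi_1^2-\psi_2^2)$, property (b) is exactly \eqref{limit}, with $e^{2i\varphi}$ in place of $c$ and after conjugation if $n<0$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Minimizers exist by \eqref{coerc}. After conjugation if necessary, extend $g$ as above, and extend the minimizer by $g\,(1,i\tau_0)$. This gives $\psi^\eps\in X$ with $\EE(\psi^\eps)=E(\eta;\Omega)+O(1)$. By Lemma~\ref{lem_test}, $\EE(\psi^\eps)\le\pi d\lge+C$.

The vorticity $\mu(\psi^\eps)$ is supported in $\overline\Omega$ and has mass $2\pi d$. Hence $\langle\mu(\psi^\eps),\ell_\rho\rangle$ is constant if $\rho$ is large, and every limit $\mu$ has mass $2\pi d$. All the conclusions of Proposition~\ref{prop_main} therefore hold. Since $\kappa=\eps^{-2}$, (d) gives the energy expansion, and (b) gives the convergence.
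\end{proof}

\section{Entire vortex solutions}\label{s_entire}

\subsection{Main ingredients}

We obtain entire solutions as limits of solutions in large disks. We say that $\psi\in X_R$ has barrier $\Lambda$ in $X_R$ if the property stated in the introduction holds for $r=R$.

\begin{lem}\label{lem_limit}
Fix $\gamma$, and fix $\eps$ smaller than a constant depending only on $d$. For a sequence $R\to\infty$, let $\psi^R\in X_R$ have barrier $\Lambda$ in $X_R$, and let $b_R\in\RR^2$ satisfy
\[
\EE(\psi^R)\le C,\qquad\langle\mu(\psi^R),\ell(\cdot-b_R)\rangle\le C .
\]
Then $R-|b_R|\to\infty$, and a subsequence of $\psi^R(\cdot+b_R)$ converges in $C^\infty_{loc}$ to an entire solution $\psi$ with barrier $\Lambda$. This solution (or its conjugate, if $\tau_0=-1$) is a vortex of degree $n=\tau_0d$.
\end{lem}

\begin{proof}
Let $\tilde\psi^R=\psi^R(\cdot+b_R)$ and $h=d\ell$. Lemma~\ref{lem_split} gives $G_h(\tilde\psi^R)\le C$, uniformly in $R$.

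Suppose that $R-|b_R|$ is bounded above along a subsequence. Then the complement of $B_R(-b_R)$ contains a half-plane at bounded distance from the origin. There $q(D\tilde\psi^R)=|d\nabla\arg(z+b_R)-A|^2$, and $|\nabla\arg(z+b_R)|\le1/R$. By Fatou's lemma $A$ is square integrable on some half-plane, which is false. Hence the disks $B_R(-b_R)$ exhaust $\RR^2$.

In these disks $\tilde\psi^R$ is a local minimizer, so it solves \eqref{syst}. By \eqref{coerc} this is a strongly elliptic system with constant coefficients and a cubic nonlinearity. The bound on $G_h$ controls the $H^1$ norm on every unit disk. Interior elliptic estimates then give a subsequence converging in $C^\infty_{loc}$ to a solution $\psi$, with $\psi$ and $\nabla\psi$ bounded on $\RR^2$.

By Fatou's lemma and \eqref{wall}, we have $G_h(\psi)<\infty$ and $H(\psi)-\tau_0\in L^2$. As $\psi$ is Lipschitz, $\dist(\psi,\NN_{\tau_0})\to0$ at infinity. Let $d'$ be the degree of the dominant component on large circles. Then $\int_{\partial B_r}|D\psi|^2\ge c(d'-d)^2/r$ for large $r$, and so $d'=d$.

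Finally, let $(w_t)$ be a path in $H^1_0(B_r)$, starting at $0$, along which the energy of $\psi+w_t$ increases by less than $\Lambda$. For large $R$ the same is true of $\tilde\psi^R+w_t$, since the increments converge uniformly in $t$. So $w_1$ does not lower the energy of $\tilde\psi^R$, and in the limit it does not lower that of $\psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

We work in regime (I). Dilating back to $\kappa=1$ changes neither degrees nor energy barriers.

\medskip
\noindent\textbf{Step 1:} Definition of the well.

Fix a staircase $a^0$ with $2d$ points and a disk $B_{R_0}\supset\overline{P_{a^0}}$. Lemma~\ref{lem_test} provides $\psi_0^\eps\in X_{R_0}$ with $\EE(\psi_0^\eps)\le\pi d\lge+M_0$ and $\|\mu(\psi_0^\eps)-\mu_{a^0}\|_0\to0$. Increasing $M_0$, we may assume $\mathcal W(a^0)\le M_0$. Let $M=M_0+\Lambda$ and
\[
K=\{\text{staircases $a$ with $2d$ points}:\ \mathcal W(a)\le M+C_d\}.
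\]
For a staircase, $|a_i-a_j|\le\Per(P_a)$. Hence on $K$ the perimeter is bounded above, and the distances $|a_i-a_j|$ are bounded below. Each gap $x_{k+1}-x_k$ and $y_{k+1}-y_k$ is the length of a side. So $K$ is compact modulo translations, and there is $r>0$ such that all these gaps exceed $2r$.

Let $b(a)=(x_1,y_1)$ be the lower left corner. Fix $\chi\in C_c^\infty(B_r;[0,1])$ with $\chi(0)=1$. Choose $\sigma>0$ such that $\sigma\chi(\cdot-a_j)$ is admissible at $b(a)$ for all $a\in K$ and all $j$. Define
\[
\dd(\psi)=\inf_{a\in K}\|\mu(\psi)-\mu_a\|_{b(a)},\qquad
\mathcal U_\eps=\{\psi\in X:\ \EE(\psi)\le\pi d\lge+M,\ \dd(\psi)\le\sigma\}.
\]
Both are invariant under translations.

\medskip
\noindent\textbf{Step 2:} For small $\eps$, we have $\dd\le\sigma/2$ on $\mathcal U_\eps$.

Take any sequence $\psi^\eps\in\mathcal U_\eps$ with $\eps\to0$. After translations, there are $a^\eps\in K$ with
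\begin{equation}\label{centered}
b(a^\eps)=0,\qquad\|\mu(\psi^\eps)-\mu_{a^\eps}\|_0\le2\sigma .
\end{equation}
We may assume $a^\eps\to a'\in K$. By \eqref{centered}, $\langle\mu(\psi^\eps),\ell\rangle$ is bounded, so Proposition~\ref{prop_main} applies. The limit $\mu$ satisfies
\[
\langle\mu,\chi(\cdot-a_j')\rangle\ge\pi-2>0\qquad\text{for all }j .
\]
Each of the $2d$ disjoint disks $B_r(a'_j)$ therefore contains an atom of weight at least $\pi$. Since $|\mu|(\RR^2)\le2\pi d$, each contains exactly one atom, of weight $\pi$, and there are no others. Thus $\mu(\RR^2)=2\pi d$, and $\mu=\mu_a$ with $a$ balanced.

Each row of $a'$ consists of two points. The two points of $a$ near them have heights different from those of all other points of $a$, because the gaps exceed $2r$. As $a$ is balanced, these two heights are equal. The same holds for columns, so $a$ is a staircase. By (d) we have $a\in K$, and by (a) we have $\dd(\psi^\eps)\to0$. Since the sequence was arbitrary, the claim follows.

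\medskip
\noindent\textbf{Step 3:} Minimization in the well.

Fix $\eps$ so small that Step 2 and Lemma~\ref{lem_limit} apply and $\psi_0^\eps\in\mathcal U_\eps$. Let $R\ge R_0$. If $\psi^m\rightharpoonup\psi$ in $X_R$, weakly in $H^1(B_R)$, then $j(\psi^m)\rightharpoonup j(\psi)$ in $L^{3/2}(B_R)$. The gradients of all admissible functions form a precompact subset of $L^3(B_R)$. Hence $\dd$ is sequentially weakly continuous on $X_R$.

By \eqref{coerc} and the direct method, $\EE$ has a minimizer $\psi^R$ in $\mathcal U_\eps\cap X_R$, and $\EE(\psi^R)\le\pi d\lge+M_0$. Consider a continuous path in $X_R$, starting at $\psi^R$, on which $\EE<\EE(\psi^R)+\Lambda$. Along it $\dd$ is continuous and, by Step 2, takes no value in $(\sigma/2,\sigma]$. The path therefore stays in $\mathcal U_\eps$, and its endpoint has energy at least $\EE(\psi^R)$. So $\psi^R$ has barrier $\Lambda$ in $X_R$.

Choose $a^R\in K$ with $\|\mu(\psi^R)-\mu_{a^R}\|_{b(a^R)}\le2\sigma$, and apply Lemma~\ref{lem_limit} with $b_R=b(a^R)$. We obtain an entire vortex with barrier $\Lambda$.

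\medskip
\noindent\textbf{Step 4:} The limit $\nu\to1$.

For each $\eps$, choose $R$ so large that $\psi^\eps:=\psi^R(\cdot+b_R)$ solves the equations in $B_{1/\eps}$ and is uniformly within $\eps$ of the entire vortex there. It suffices to prove \eqref{limit} for $\psi^\eps$. These maps satisfy \eqref{centered}. By Step 2, conclusions (a)--(d) of Proposition~\ref{prop_main} hold with a staircase $a$. It remains to show that $\varphi$ is constant.

For $f\in C_c^\infty(\RR^2;\RR)$, the variation $e^{itf}\psi^\eps$ gives $\int q(\nabla\psi^\eps,i\nabla f\otimes\psi^\eps)=0$, that is,
\[
\int j(\psi^\eps)\cdot\nabla f=-\eps^2\int q_1(\nabla\psi^\eps,i\nabla f\otimes\psi^\eps)=O(\eps\lge^{1/2}).
\]
Here we used $G_{d\ell}(\psi^\eps)=O(\lge)$ and \eqref{coerc}. By (c), $\varphi$ is harmonic in $\RR^2\setminus a$, and by (d), $\nabla\varphi\in L^2(\RR^2)$. The singularities are therefore removable, and $\varphi$ is constant.\qed

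\subsection{Proof of Theorem~\ref{thm3}}

We work in regime (II) with $d=1$, and constants may depend on $\nu$. The map $\min(|z|/\eps,1)\frac z{|z|}(1,i\tau_0)$ shows that, for some $M$ and all $R\ge1\ge\eps$, the minimizers in $X_R$ satisfy
\begin{equation}\label{bound1}
\EE(\psi)\le2\pi\lge+M .
\end{equation}
Fix $\chi\in C_c^\infty(B_1;[0,1])$ with $\chi(0)=1$, and $\sigma>0$ such that $\sigma\chi$ is admissible at $0$. We now put $\dd(\psi)=\inf_b\|\mu(\psi)-2\pi\delta_b\|_b$.

\medskip
\noindent\textbf{Step 1:} If $\psi^\eps\in X$ satisfy \eqref{bound1} and $\dd(\psi^\eps)\le\sigma$, then $\dd(\psi^\eps)\to0$.

After translations, $\|\mu(\psi^\eps)-2\pi\delta_0\|_0\le2\sigma$. Take $h=\ell_{10}$, so that $A=0$ on $B_5$. Lemma~\ref{lem_split} gives $G_h(\psi^\eps)\le2\pi\lge+C$. Since $F_h\le G_h/\gamma$, Lemma~\ref{lem_local} yields $\mu(\psi^\eps)\to\mu$ along a subsequence, and $\langle\mu,\chi\rangle\ge2\pi-2>0$.

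Let $v$ be the component of $\eta$ which is dominant at infinity, and $v'$ the other one. Thus $\psi_1=v+v'$ and $\psi_2=i\tau_0(v-v')$. Pointwise, $|v'|+\big||v|-1\big|\le C(\varrho+|H(\psi)-\tau_0|)$. So by \eqref{wall},
\[
\|v'\|_2+\big\||v|-1\big\|_2\le C\eps\lge .
\]
Mollify at the scale $\lambda=\eps\lge^2$, and let $u=v_\lambda/\max(1,|v_\lambda|)$. In $L^2(B_4)$ we have
\[
\|\nabla v'_\lambda\|\le\frac C{\lge},\qquad\|\nabla v_\lambda\|\le C\lge^{1/2},\qquad\|u-v\|+\big\|1-|u|\big\|\le C\lambda\lge^{1/2}.
\]
Apply \eqref{wedge} to $u$ and $\psi_1$, and to $u$ and $-i\tau_0\psi_2$. This shows that $2Ju\to\mu$ in $\mathcal D'(B_4)$.

The quadratic form $e_{kin}$ is nonnegative \cite[Proposition 2.1]{ABL}, hence convex. It also satisfies $e_{kin}\ge|\nabla v|^2-C|\nabla v||\nabla v'|$. Let $s<s'<4$, and let $\zeta\in C_c^\infty(B_{s'};[0,1])$ equal $1$ near $\overline B_s$. By Jensen's inequality,
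\[
\int_{B_s}|\nabla u|^2\le\int\zeta\,e_{kin}(\psi^\eps)+o(1)\le\int_{B_{s'}}q(\nabla\psi^\eps)+O(\lge^{1/2}).
\]
In the last step the null Lagrangian was integrated by parts. The potential term of $\GG_{\lambda\lge}(u;B_s)$ tends to zero, and $|\log(\lambda\lge)|\sim\lge$. By (G1), the restriction of $\mu$ to $B_s$ is a sum of atoms with weights in $2\pi\mathbb Z$, and
\[
|\mu|(B_s)\le\liminf\frac1{\lge}\int_{B_{s'}}q(\nabla\psi^\eps)\le2\pi .
\]
With $s=3$ we find that $\mu=2\pi\delta_b$ in $B_3$, for some $b\in B_1$. With $s=1$ and $s'=2$ we find that the part of $G_h(\psi^\eps)$ outside $B_2$ is $o(\lge)$. Lemma~\ref{lem_far} now gives $\|\mu(\psi^\eps)-2\pi\delta_b\|_0\to0$.

\medskip
\noindent\textbf{Step 2:} Removing the assumption on $\dd$.

By Step 1 there is $\eps_0$ such that, for $\eps\le\eps_0$, \eqref{bound1} and $\dd(\psi)\le\sigma$ imply $\dd(\psi)\le\sigma/4$. Fix such an $\eps$, small enough for Lemma~\ref{lem_limit}, and let $\psi\in X$ satisfy \eqref{bound1}.

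The dilated map $\psi^{(m)}=\psi(2^m\cdot)$ satisfies \eqref{bound1} with parameter $2^{-m}\eps$. If $f$ is admissible at $2b$, then $\frac14f(2\,\cdot)$ is admissible at $b$. Hence $\dd(\psi^{(m)})\le4\,\dd(\psi^{(m+1)})$. Moreover, $\mu(\psi)-2\pi\delta_{z_0}$ is the curl of a compactly supported $L^1$ field, so $\dd(\psi^{(m)})\le C_\psi2^{-m}$. Downward induction from a large $m$ gives $\dd(\psi^{(m)})\le\sigma/4$ for all $m\ge0$.

In particular, the minimizers $\psi^R$ in $X_R$ satisfy $\dd(\psi^R)\le\sigma/4$. They have every barrier $\Lambda$ in $X_R$. By Lemma~\ref{lem_limit}, suitable translates converge to a vortex of degree $n$ which has every barrier. Using the paths $w_t=tw$, we see that it is minimizing.\qed

\section{Asymptotics}\label{s_asympt}

\begin{proof}[Proof of Proposition~\ref{prop_main}]
Recall that $\gamma=\eps^2$.

\medskip
\noindent\textbf{Step 1:} Convergence of the vorticity.

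For $h=d\ell_\rho$, Lemma~\ref{lem_split} gives $G_h(\psi^\eps)\le\pi d\lge+C$. By \eqref{GFS},
\begin{equation}\label{FS}
F_h(\psi^\eps;\RR^2)+S_h(\psi^\eps)\le\pi d\lge+C .
\end{equation}
By Lemma~\ref{lem_local} and a diagonal argument, $\mu(\psi^\eps)\to\mu$ in $\mathcal D'(\RR^2)$.

For any $L$, the function $\ell_{2L}-\ell_\rho$ has compact support. So $\langle\mu(\psi^\eps),\ell_{2L}\rangle$ is also bounded above, and \eqref{FS} holds for $h=d\ell_{2L}$, with a constant depending on $L$. For this choice $A=0$ on $B_L$, and Lemma~\ref{lem_local}(a) gives $|\mu|(B_L)\le2\pi d$. This proves the first part of the proposition.

Assume now that $\mu(\RR^2)=2\pi d$, so that all weights are positive. Fix $L$ such that $B_L$ contains all the atoms, and keep $h=d\ell_{2L}$. By Lemma~\ref{lem_local}(b), $\mu=\mu_a$ for a set $a$ of $2d$ distinct points. Subtracting the lower bounds of Lemma~\ref{lem_local}(c) from \eqref{FS}, we obtain for every small $r>0$
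\begin{equation}\label{outside}
\limsup\Big[F_h\Big(\psi^\eps;\RR^2\setminus\bigcup_jB_r(a_j)\Big)+S_h(\psi^\eps)\Big]<\infty .
\end{equation}
Lemma~\ref{lem_far} then gives (a).

\medskip
\noindent\textbf{Step 2:} Limits of the chirality and of the squares.

By \eqref{outside} and \eqref{wall}, $H(\psi^\eps)-\tau_0$ is bounded in $L^2(\RR^2)$ and its gradient is bounded in $L^1(\RR^2)$. Also $\|\varrho\|_2\to0$. Hence $H(\psi^\eps)\to\tau$ in $L^1_{loc}$, where $\tau=\pm1$ and the set $P=\{\tau\ne\tau_0\}$ has finite area. By lower semicontinuity, \eqref{wall} gives a universal $c_2>0$ such that, for every reference function $h$,
\begin{equation}\label{per}
c_2\Per(P)\le\liminf S_h(\psi^\eps).
\end{equation}

On open sets compactly contained in $\RR^2\setminus a$, the maps given by Lemma~\ref{lem_square} are bounded in $H^1$, by \eqref{outside}. So there is $u\in H^1_{loc}(\RR^2\setminus a;\mathbb S^1)$ such that
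\[
(\psi_1^\eps)^2\to u,\quad-(\psi_2^\eps)^2\to u\quad\text{in }L^1_{loc}(\RR^2),\qquad
2j(\psi^\eps)\to u\wedge\nabla u\quad\text{in }\mathcal D'(\RR^2\setminus a).
\]
Testing $\mu(\psi^\eps)\to\mu_a$ with a radial cutoff equal to $1$ near $a_j$, we see that $u$ has degree one around each $a_j$. Therefore $u=e^{2i\varphi}\Phi_a$ with $\varphi\in H^1_{loc}(\RR^2\setminus a;\RR)$. This proves (c). Passing to a subsequence, we may assume that $\varrho$, $H(\psi^\eps)$ and the two squares converge almost everywhere.

\medskip
\noindent\textbf{Step 3:} The set $a$ is balanced, and $P=P_a$.

We claim that for almost every rectangle $Q$ with sides parallel to the axes,
\begin{equation}\label{parity}
\prod_{\text{vertices $w$ of }Q}\tau(w)=(-1)^{\#(a\cap Q)} .
\end{equation}
By Fubini's theorem, for almost every $Q$ the restriction of $u$ to $\partial Q$ is continuous and has degree $\#(a\cap Q)$. We may also require that the pointwise convergences of Step 2 hold almost everywhere on $\partial Q$ and at the four vertices. By \eqref{outside} and Fatou's lemma, we may further require that, along a subsequence depending on $Q$, $\psi_1^\eps$ is bounded in $H^1$ of the two horizontal sides and $\psi_2^\eps$ is bounded in $H^1$ of the two vertical sides.

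Along a further subsequence, $\psi_1^\eps$ converges uniformly on each horizontal side to a continuous square root of $u$. So does $-i\psi_2^\eps$ on each vertical side. At a vertex $w$ we have $\psi_2^\eps(w)-i\tau(w)\psi_1^\eps(w)\to0$, so the two roots meeting there differ by the factor $\tau(w)$. On the other hand, continuing a square root of $u$ once around $\partial Q$ multiplies it by $(-1)^{\#(a\cap Q)}$. This proves \eqref{parity}.

The function $(-1)^{N_a}$ satisfies \eqref{parity} too. So $t=\tau_0\tau(-1)^{N_a}$ has product $1$ over the vertices of almost every rectangle. It follows that $t(x,y)=t_1(x)t_2(y)$ almost everywhere, with $t_1,t_2$ taking the values $\pm1$.

On the half-plane $\{x<-L\}$ we have $N_a=0$, so there $t=1$ outside a set of finite area. If $t_2$ took both values on sets of positive measure, every vertical line would meet $\{t=-1\}$ in a set of length bounded below, which is impossible. Hence $t_2$ is constant. The half-plane $\{y<-L\}$ shows in the same way that $t_1$ is constant, and then $t=1$. This says that $P=P_a$, which completes (b).

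If a horizontal line contained an odd number of points of $a$, the parity of $N_a$ would change across that line for $x>L$. Then $P$ would contain an infinite half-strip, although it has finite area. The same applies to vertical lines, so $a$ is balanced.

\medskip
\noindent\textbf{Step 4:} The lower bound.

Now let $0<\rho<\frac12\min_{i\ne j}|a_i-a_j|$ and $h=\frac12\sum_j\ell_\rho(\cdot-a_j)$. By (a), $\langle\mu(\psi^\eps),h\rangle\to\langle\mu_a,h\rangle$. The mean value property gives
\[
-2\langle\mu_a,h\rangle+\int h\Delta h=-\pi\sum_{i<j}\log|a_i-a_j|-\pi d\log\rho+c_3d,
\]
where $c_3$ depends only on $\ell$. By Lemma~\ref{lem_split} we have $G_h(\psi^\eps)=O(\lge)$, and then \eqref{GFS} yields
\begin{equation}\label{final}
\EE(\psi^\eps)\ge F_h(\psi^\eps;\RR^2)+S_h(\psi^\eps)-\pi\sum_{i<j}\log|a_i-a_j|-\pi d\log\rho+c_3d-o(1).
\end{equation}

In $U_j=B_{\rho/2}(a_j)$ the function $h$ is harmonic, so $A=\nabla\vartheta_j$ there for a smooth $\vartheta_j$. Thus $F_h(\psi^\eps;U_j)=F(e^{-i\vartheta_j}\psi^\eps;U_j)$. Since $|\psi_k^\eps|\to1$ in $L^2_{loc}$, the vorticity of $e^{-i\vartheta_j}\psi^\eps$ still tends to $\pi\delta_{a_j}$ in $U_j$. By Lemma~\ref{lem_local}(c),
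\[
\sum_jF_h(\psi^\eps;U_j)\ge\pi d\log\frac\rho{2\eps}-2dC_0-o(1).
\]
On $\Omega_\rho=\RR^2\setminus\bigcup_j\overline B_\rho(a_j)$ we have $A=\frac12\Phi_a\wedge\nabla\Phi_a$. So by (c), $\psi_k^\eps\wedge D_k\psi_k^\eps\to\partial_k\varphi$ in $\mathcal D'(\Omega_\rho)$. Using the Cauchy--Schwarz inequality and $|\psi_k^\eps|\to1$ again, we get
\[
\liminf F_h(\psi^\eps;\Omega_\rho)\ge\int_{\Omega_\rho}|\nabla\varphi|^2 .
\]
Insert these two bounds and \eqref{per} into \eqref{final}. The terms in $\log\rho$ cancel, and we are left with
\[
\liminf\,\big(\EE(\psi^\eps)-\pi d\lge\big)\ge\mathcal W(a)+\int_{\Omega_\rho}|\nabla\varphi|^2-C_d ,
\]
where $C_d$ depends only on $d$. Letting $\rho\to0$ proves (d). In particular $\nabla\varphi\in L^2(\RR^2)$, so $\varphi$ extends to an element of $H^1_{loc}(\RR^2)$.
\end{proof}

\end{document}
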